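\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\zp}{\mathbb{Z}/p\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fP}{\mathfrak{P}}

\begin{document}
\title{Pointwise Bound for $\ell$-torsion without Counting Primes:\\
Elementary Abelian Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
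Wang proved a power saving, independent of $r$, for the $\ell$-torsion in the class group of every $(\zp)^r$-extension with $r>1$. We give a short proof with a larger saving. One argument covers every $p$ and every base field. It counts ideals instead of primes, and a convolution identity together with the P\'olya--Vinogradov inequality replaces all results on the distribution of primes.
\end{abstract}

\section{Introduction}
The problem behind this note goes back to \cite{BS96,Duk98,Zha05}.

\begin{conjecture}[$\ell$-torsion Conjecture]
Fix a number field $k$ and integers $d,\ell>1$. As $F/k$ runs over the extensions of degree $d$, one has $|\Cl_F[\ell]|\ll_\epsilon\Disc(F)^{\epsilon}$ for every $\epsilon>0$.
\end{conjecture}

The benchmark is Landau's effective estimate \cite{Lan18} for the class number and the regulator,
\begin{equation}\label{eqn:landau}
|\Cl_F|\,R_F\ll_{[F:\Q],\epsilon}\Disc(F)^{1/2+\epsilon},
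\end{equation}
which gives the conjecture with $1/2+\epsilon$ in place of $\epsilon$. Power savings were found for $\ell=2$ in \cite{BST20}, and for $\ell=3$ in small degree in \cite{Pie05,HV06,EV07}. Ellenberg and Venkatesh \cite{EV07} showed that many small split primes force a saving, and deduced the saving $\frac1{2\ell(d-1)}$ from GRH. Wang \cite{Wan21} obtained an unconditional saving for every $\ell$ when the Galois group is $(\zp)^r$ with $r>1$, and made this the base case for many nilpotent groups \cite{Wan20}. More recent pointwise results include \cite{HB24,LOZ25,Wid26}.

Preprints of 2026 go much further, by much deeper methods. A zero-free half-plane for Dirichlet $L$-functions is announced in \cite{Ope26} and applied to class groups in \cite{FSW26}, and proofs of the extended Riemann hypothesis have also been announced; see \cite{Liu26} and the references there. Granting the latter, \cite{EV07} applied to the degree $p$ subfields gives the saving $\frac{1}{2\ell(p-1)}$, which is larger than ours. Nothing here depends on those works. Our aim is to show that Wang's theorem needs only a few lines of classical analysis.

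\begin{theorem}\label{thm:main}
Let $k$ be a number field, $p$ a prime, and $r,\ell>1$ integers. Write $\ell_{(p)}$ for the prime-to-$p$ part of $\ell$. Every Galois extension $L/k$ with group $A=(\zp)^r$ satisfies
$$|\Cl_L[\ell]|\ll\Disc(L)^{1/2-\delta(\ell_{(p)},p)+\epsilon},
\qquad\text{where}\quad \delta(\ell,p)=\frac{1}{2\ell(\ell+2)\,p(p-1)}.$$
The implied constant is effective and depends only on $k,p,r,\ell,\epsilon$.
\end{theorem}

\begin{remark}
For $k=\Q$ this contains Theorem 1.1 of \cite{Wan21}; we refer throughout to the arXiv version of January 2020. The savings in the theorems of that paper have the factor $\ell+2$ replaced by $1+\frac{2\ell p}{p-2}$ for $k=\Q$ and $p$ odd, and by a number exceeding $4\ell(p-1)$ for general $k$. For $k=\Q$ and $p=2$ they are $\frac1{64\ell^2+4\ell}$ when $r=2$ and $\frac1{48\ell^2+12\ell}$ when $r>2$, against our $\frac{1}{4\ell^2+8\ell}$. So our saving is larger in each case, and it depends on neither $r$ nor $k$.
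\end{remark}

The proof in \cite{Wan21} distinguishes cases according to the relative size of the two smallest subfields, and according to whether a subfield has many small split primes. It uses the Brun--Titchmarsh theorem for odd $p$, Maynard's Linnik-type theorem and a separate rank $3$ argument for $p=2$, and an effective Chebotarev lower bound over general $k$. We need none of these. Our argument has three ingredients.
\begin{itemize}
\item The framework is Wang's. One passes to the degree $p$ subfields, notes that in rank $2$ every unramified prime splits in one of them, plays the two smallest against each other, and averages over the subfields of rank $2$.
\item The lemma of Ellenberg and Venkatesh applies to products of split primes as well as to the primes themselves. This observation is due to Heath-Brown \cite[Lemma 3]{HB24}, for squarefree norms, and is also used in \cite{LOZ25}. We prove the form that we need.
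\item The new step is to count such products in all the subfields at once, by factoring ideals. The only analytic task left is to find many ideals with no prime factor split in a given field, and the identity $\zeta_k(s)=L(s,\chi)\cdot\bigl(\zeta_k(s)/L(s,\chi)\bigr)$ does this. The device is in the spirit of the classical arguments on character nonresidues; see \cite{Pol17} for their history and for counts of \emph{prime} nonresidues.
\end{itemize}

Section \ref{sec:algebraic} contains the standard algebraic reductions, Section \ref{sec:analytic} the analytic lemma, and Section \ref{sec:EV} the lemma of Ellenberg and Venkatesh. The theorem is proved in Section \ref{sec:proof}.

\section{Notations}
Throughout, $L/k$ is an extension as in Theorem \ref{thm:main}. Ideals are nonzero, and integral unless called fractional.

\medskip\noindent
$|\fa|$: the absolute norm of an ideal $\fa$\\
$\Disc(F/k)$: the absolute norm of the relative discriminant, so that $\Disc(F)=\Disc(k)^{[F:k]}\Disc(F/k)$\\
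$D$: the number $\Disc(L/k)$\\
$K$: a subfield of $L$ of degree $p$ over $k$; products $\prod_K$ run over all such subfields\\
$q_K$: the absolute norm of the finite part of the conductor of $K/k$\\
$X\ll Y$: $|X|\le CY$ with an effective $C$ depending at most on $k,p,r,\ell,\epsilon$\\
$X\lesssim Y$: $X\ll D^{\epsilon}Y$ for every $\epsilon>0$

\section{Algebraic Theory}\label{sec:algebraic}
The three lemmas of this section are well known. Compare \cite[Section 3]{Wan21} and \cite{BFHP} for Lemmas \ref{lem:class} and \ref{lem:disc}, and \cite{KW22} for Lemma \ref{lem:genus}.

\subsection{Class Group Decomposition}
\begin{lemma}\label{lem:class}
If $p\nmid\ell$, then $|\Cl_L[\ell]|\le\prod_K|\Cl_K[\ell]|$.
\end{lemma}
\begin{proof}
For a subgroup $B\subset A$ put $N_B=\sum_{\sigma\in B}\sigma\in\Z[A]$. Comparing coefficients gives
$$\sum_{[A:B]=p}N_B=p^{r-1}+\frac{p^{r-1}-1}{p-1}N_A.$$
A class in $\Cl_L[\ell]$ with trivial norm to every $K$ is killed by each $N_B$ on the left, hence by $N_A$, hence by $p^{r-1}$. So it is trivial, and the norm maps embed $\Cl_L[\ell]$ in $\prod_K\Cl_K[\ell]$.
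\end{proof}

\begin{lemma}[Genus theory]\label{lem:genus}
If $p^a\mid\ell$, then $|\Cl_L[p^a]|\lesssim1$.
\end{lemma}
\begin{proof}
Let $I$ and $P$ be the groups of fractional ideals and of principal fractional ideals of $L$. The sequence $I^A\to\Cl_L^A\to H^1(A,P)$ is exact. If $t$ primes of $k$ ramify in $L$, the image of $I^A$ has order at most $|\Cl_k|\,|A|^t\lesssim1$. By Hilbert 90, $H^1(A,P)$ embeds in $H^2(A,O_L^\times)$. The latter group is killed by $|A|$ and is a subquotient of $(O_L^\times)^{|A|^2}$, so its order is bounded. Thus $|\Cl_L^A|\lesssim1$.

Let $V=\Cl_L[p]$ and choose an $\mathbb{F}_p$-linear projection $\pi:V\to V^A$. The kernel of $v\mapsto(\pi(\sigma v))_{\sigma\in A}$ is $A$-stable and has no nonzero fixed vector. It vanishes because $A$ is a $p$-group. Hence $|\Cl_L[p^a]|\le|V|^a\le|V^A|^{a|A|}\lesssim1$.
\end{proof}

\subsection{Ramification Analysis}
\begin{lemma}\label{lem:disc}
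For $k\subset M\subset L$ we have $\Disc(M/k)=\prod_{K\subset M}q_K^{p-1}$. If $M=K_1K_2$ has degree $p^2$ over $k$, then $\Disc(M/k)\le(q_{K_1}q_{K_2})^{p(p-1)}$.
\end{lemma}
\begin{proof}
The first claim is the conductor--discriminant formula \cite[VII.11.9]{Neu}, since each $K$ accounts for $p-1$ non-trivial characters, all of the same conductor. Every character of $K_1K_2/k$ is a product of characters of $K_1/k$ and $K_2/k$. So each of the other $p-1$ subfields $K\subset K_1K_2$ has $q_K\le q_{K_1}q_{K_2}$.
\end{proof}

\section{Analytic Theory}\label{sec:analytic}
The ideal theorem says that $k$ has $\kappa x+O_k(x^{1-1/[k:\Q]})$ ideals of norm at most $x$, where $\kappa>0$. In particular it has $\gg x$ of them for all $x\ge1$. Very few are built from ramified primes: for $1\le x\le D$, Rankin's trick gives
\begin{equation}\label{eqn:rankin}
\#\{\fa:\ |\fa|\le x,\ \text{every }\fp\mid\fa\text{ ramifies in }L\}\le x^{\epsilon}\prod_{\fp\text{ ramified}}(1-|\fp|^{-\epsilon})^{-1}\ll D^{2\epsilon},
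\end{equation}
because each factor of the product is at most $|\fp|^\epsilon$ once $|\fp|$ is large in terms of $\epsilon$.

\begin{lemma}\label{lem:nonsplit}
Let $1\le x\le D$, and let $T$ be the number of ideals of $k$ of norm at most $x$ with no prime factor split in $K$. Then $x\lesssim q_K^{1/2}\,T$.
\end{lemma}
\begin{proof}
Let $\chi\ne1$ be a primitive ray class character belonging to $K/k$, so that $\chi(\fp)=1$ exactly when $\fp$ splits. Put
$$g(\fa)=\prod_{\fp\mid\fa}\bigl(1-\chi(\fp)\bigr)=(1*\mu\chi)(\fa).$$
Among the ideals of norm at most $x$, the function $g$ vanishes outside those counted by $T$, and $|g|\lesssim1$ by the divisor bound. Since $\mu\chi$ is the Dirichlet inverse of $\chi$, we have $1=g*\chi$. For $k=\Q$, the P\'olya--Vinogradov inequality $\sum_{b\le y}\chi(b)\ll q_K^{1/2}\log q_K$ \cite[Chapter 12]{IK} now gives
$$\lfloor x\rfloor=\sum_{a\le x}g(a)\sum_{b\le x/a}\chi(b)\lesssim T\,q_K^{1/2}.$$

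For general $k$ we insert a weight in the same line. Fix a smooth $w\ge0$ with compact support in $(0,1)$ and $w=1$ on $[\frac14,\frac12]$. Its Mellin transform $\tilde w$ is entire and decays rapidly in vertical strips. The function $L(s,\chi)$ is entire and of polynomial growth in vertical strips, and its functional equation gives $L(-\epsilon+it,\chi)\ll(q_K(1+|t|)^{[k:\Q]})^{1/2+\epsilon}$ \cite[Chapter 5]{IK}. So for $y\ge1$,
$$\sum_{\fb}\chi(\fb)\,w(|\fb|/y)=\frac1{2\pi i}\int_{(-\epsilon)}L(s,\chi)\tilde w(s)y^s\,ds\ll q_K^{1/2+\epsilon}.$$
Therefore
$$\sum_{\mathfrak n}w(|\mathfrak n|/x)=\sum_{|\fa|\le x}g(\fa)\sum_{\fb}\chi(\fb)\,w(|\fa\fb|/x)\lesssim T\,q_K^{1/2}.$$
The left side is $\gg x$ once $x$ is large in terms of $k$. For bounded $x$ the lemma follows from $T\ge1$.
\end{proof}

\section{Ellenberg--Venkatesh for Ideals}\label{sec:EV}
Put $n=p[k:\Q]$, and fix $0<c<1$ with $(2e^2)^nc^{2\ell}<1$. For each $K$ define
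$$x_K=\max\{1,\,c\,q_K^{1/(2\ell)}\},\qquad
s_K=\#\{\fa\subset O_k:\ |\fa|\le x_K,\ \text{every }\fp\mid\fa\text{ splits in }K\}.$$
The unit ideal is counted, so $s_K\ge1$. Note that $x_K\le D$ and $q_K\ll x_K^{2\ell}$. The next proof follows that of \cite[Lemma 2.3]{EV07}, and its first step is a case of Silverman's lower bound for heights \cite{Sil84}.

\begin{lemma}\label{lem:EV}
We have $|\Cl_K[\ell]|\lesssim\Disc(K/k)^{1/2}/s_K$.
\end{lemma}
\begin{proof}
Choose one prime $\fP$ of $K$ above each split prime $\fp$. Extending $\fp\mapsto\fP$ multiplicatively, we lift the ideals counted by $s_K$ to $s_K$ distinct ideals of $K$ with the same norms. Write $\Nm=\Nm_{K/\Q}$, and for $\alpha\in K^\times$ put
$$\lambda(\alpha)=\Bigl(\log|\alpha|_v-\tfrac1n\log|\Nm\alpha|\Bigr)_{v\mid\infty}\in H:=\Bigl\{(y_v)_{v\mid\infty}:\ \sum_v[K_v:\mathbb{R}]\,y_v=0\Bigr\},$$
where $|\cdot|_v$ extends the usual absolute value of $\Q$. We give $H$ the supremum norm.

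\emph{Step 1: if $\fA\ne\fB$ are lifts and $\fA^\ell\fB^{-\ell}=(\alpha)$, then $\|\lambda(\alpha)\|>2$.}
Suppose not. At some chosen $\fP$ the valuation of $\alpha$ is nonzero, while at the other conjugates of $\fP$ it is zero. So $\alpha\notin k$, and $K=k(\alpha)$. Every conjugate of $\alpha$ has absolute value at most $e^2|\Nm\alpha|^{1/n}$, and $|\Nm\alpha|=(|\fA|/|\fB|)^\ell$. Hence for $1\ne\sigma\in\Gal(K/k)$ the nonzero integral ideal
$$\fC_\sigma=(\alpha-\sigma\alpha)\,(\fB\cdot\sigma\fB)^\ell
\qquad\text{has}\qquad|\fC_\sigma|\le(2e^2)^n(|\fA||\fB|)^\ell\le(2e^2)^nx_K^{2\ell}.$$
At a ramified prime $\alpha$ is a unit, so locally there the different of $K/k$ divides $\prod_{\sigma\ne1}(\alpha-\sigma\alpha)$ \cite[III.2.5]{Neu}. The different therefore divides $\prod_{\sigma\ne1}\fC_\sigma$. Its norm is $q_K^{p-1}$, so $q_K\le(2e^2)^nx_K^{2\ell}$. But the existence of two distinct lifts forces $x_K>1$, and then $x_K^{2\ell}=c^{2\ell}q_K$. This contradicts the choice of $c$.

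\emph{Step 2: packing.}
Let $I_K$ be the group of fractional ideals. The Arakelov class group
$$G=(I_K\times H)\big/\{((\alpha),\lambda(\alpha)):\alpha\in K^\times\}$$
is an extension of $\Cl_K$ by the torus $H/\lambda(O_K^\times)$, whose volume is $\ll R_K$. (If $H=0$ we use counting measure.) Let $U$ be the unit ball of $H$. By Step 1, the sets $\{\fA^\ell\}\times U$ have disjoint images in $G$ as $\fA$ runs over the lifts. Each image has volume $\gg1$, since units with $\|\lambda(u)\|\le2$ have bounded conjugates and so are bounded in number. All the images lie above the subgroup of $\ell$-th powers in $\Cl_K$, which has order $|\Cl_K|/|\Cl_K[\ell]|$. Thus $s_K\ll|\Cl_K|R_K/|\Cl_K[\ell]|$, and \eqref{eqn:landau} completes the proof.
\end{proof}

\section{All $p$}\label{sec:proof}
\subsection{Savings for Rank $2$}
\begin{theorem}\label{thm:rank2}
If $k\subset M\subset L$ and $[M:k]=p^2$, then $\Disc(M/k)^{\delta(\ell,p)}\lesssim\prod_{K\subset M}s_K$.
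\end{theorem}
\begin{proof}
Number the degree $p$ subfields $K_1,\dots,K_{p+1}$ of $M$ so that $q_1\le\dots\le q_{p+1}$, where $q_i,x_i,s_i$ stand for $q_{K_i},x_{K_i},s_{K_i}$. Then $x_1\le\dots\le x_{p+1}$. Put $S=s_1\cdots s_{p+1}$.

The Frobenius element of an unramified prime lies in a subgroup of index $p$ of $\Gal(M/k)$, so the prime splits in some $K_i$. Every ideal of $k$ can therefore be written as
$$\fa=\fa_0\,\fa_1\cdots\fa_{p+1},$$
where $\fa_0$ is a product of primes ramified in $L$, and $\fa_i$ for $i\ge1$ is a product of primes split in $K_i$. We use this twice. Each time, \eqref{eqn:rankin} leaves $\lesssim1$ choices for $\fa_0$.

If $|\fa|\le x_1$, then $|\fa_i|\le x_i$ for all $i\ge1$, so there are at most $s_i$ choices for $\fa_i$. There are $\gg x_1$ such ideals $\fa$, whence
\begin{equation}\label{eqn:x1}
x_1\lesssim S.
\end{equation}

If $|\fa|\le x_2$ and no prime factor of $\fa$ splits in $K_1$, then $\fa_1=(1)$ and $|\fa_i|\le x_i$ for all $i\ge2$. So there are $\lesssim S$ such ideals, and Lemma \ref{lem:nonsplit} and \eqref{eqn:x1} give
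\begin{equation}\label{eqn:x2}
x_2\lesssim q_1^{1/2}S\ll x_1^{\ell}S\lesssim S^{\ell+1}.
\end{equation}

By Lemma \ref{lem:disc}, \eqref{eqn:x1} and \eqref{eqn:x2},
$$\Disc(M/k)\le(q_1q_2)^{p(p-1)}\ll(x_1x_2)^{2\ell p(p-1)}\lesssim S^{2\ell(\ell+2)p(p-1)}.$$
The last exponent is $1/\delta(\ell,p)$.
\end{proof}

\subsection{Higher Rank}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\ell=\ell_{(p)}p^a$. Then $|\Cl_L[\ell]|=|\Cl_L[\ell_{(p)}]|\cdot|\Cl_L[p^a]|\lesssim|\Cl_L[\ell_{(p)}]|$ by Lemma \ref{lem:genus}. This settles the case $\ell_{(p)}=1$, and otherwise lets us assume $p\nmid\ell$.

Each $K$ lies in the same number $m=(p^{r-1}-1)/(p-1)$ of subfields $M$ of degree $p^2$ over $k$. So $\prod_M\Disc(M/k)=D^m$ by Lemma \ref{lem:disc}. Multiplying the bound of Theorem \ref{thm:rank2} over all $M$ and taking $m$-th roots gives $D^{\delta(\ell,p)}\lesssim\prod_Ks_K$. By Lemmas \ref{lem:class}, \ref{lem:EV} and \ref{lem:disc},
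$$|\Cl_L[\ell]|\le\prod_K|\Cl_K[\ell]|\lesssim\frac{D^{1/2}}{\prod_Ks_K}\lesssim D^{1/2-\delta(\ell,p)}.$$
Since $D\le\Disc(L)$, the theorem follows.
\end{proof}

\begin{remark}
Over $\Q$, a saving independent of $r$ does not even require P\'olya--Vinogradov. Periodicity alone gives $|\sum_{b\le y}\chi(b)|\le q_K$. With this bound \eqref{eqn:x2} becomes $x_2\lesssim S^{2\ell+1}$, and the theorem holds with $2\ell+2$ in place of $\ell+2$.
\end{remark}

\end{document}
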